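\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cF}{\mathcal F}
\newcommand{\vx}{\bm x}
\newcommand{\vy}{\bm y}
\newcommand{\vz}{\bm z}
\newcommand{\ftrl}{\texttt{FTRL}}
\newcommand{\KKTgap}{\mathsf{KKTGap}}
\newcommand{\defeq}{\coloneqq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A Short Proof That Follow the Regularized Leader\\ Does Not Converge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

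\begin{abstract}
Follow the regularized leader (FTRL) is a standard algorithm in online learning. Anagnostides, Panageas, Patris, and Sandholm recently proved that its continuous-time Euclidean version can keep its Karush-Kuhn-Tucker (KKT) gap above a positive constant forever, on an infinitely differentiable objective. Their example has $1026$ variables, and its analysis requires dwell-time estimates, a covering argument, and an induction over oscillations. We give a short, self-contained proof of their theorem. Our example lives on a four-dimensional box, its trajectory has a closed form, and its KKT gap is at least $1$ at all times. The idea is to prescribe an oscillation that is exactly sinusoidal in the logarithm of time, which reduces the quantitative analysis to one elementary integral. The same trajectory also yields a counterexample for entropic regularization, a case they left open.
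\end{abstract}

\section{Introduction}

\emph{Follow the regularized leader} ($\ftrl$), known in optimization as dual averaging, is one of the basic methods of online learning~\citep{Nesterov09,Shalev12}. At each moment it plays a regularized best response to the sum of all past gradients. When these gradients come from a fixed objective and time is continuous, the objective value never decreases, so it is natural to expect the method to approach first-order stationarity.

That expectation is wrong. After showing that $\ftrl$ can need exponential time in potential games~\citep{APPS26a}, Anagnostides, Panageas, Patris, and Sandholm constructed a smooth objective on a box for which it never approaches stationarity~\citep{APPS26b}. Their mechanism is easy to describe: two coordinates oscillate forever, while the others stay at the boundary and take turns receiving a positive gradient. The proof is much longer than this description. It uses $1024$ auxiliary coordinates, one for each of a family of overlapping windows, and estimates the time spent in each window during each oscillation. This leads us to ask:
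\begin{quote}
\centering
\emph{Is there a counterexample that can be verified by direct substitution?}
\end{quote}
We show that there is one, with four variables.

\subsection{Our results}

We give a new proof of the main theorem of \citet[Theorem~1.1]{APPS26b}. The dynamics, the zero initialization, and the KKT gap are the same as theirs, and are recalled in Section~\ref{sec:prelim}. We obtain the theorem in the following explicit form.

\begin{theorem}
\label{thm:main}
There is a function $\Phi\in C^\infty(\R^4)$ such that continuous-time $\ftrl$ with Euclidean regularization, run on $\Phi$ over the box $\cX=[-1,1]^2\times[2,3]^2$, satisfies $\KKTgap(\vx(t))\geq1$ for every $t\geq0$.
\end{theorem}

The whole proof is in Sections~\ref{sec:flow} and~\ref{sec:main}. It uses only calculus and the uniqueness of solutions to Lipschitz differential equations.

\paragraph{Proof overview} We retain the plan of \citet{APPS26b}: a planar gradient flow runs along a topologist's sine curve, and the gradients of the auxiliary coordinates are quadratics in the oscillating coordinate $x_2$. Two changes make the proof short.

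First, we choose the motion \emph{as a function of time}, namely $x_2(t)=\sin(5\log(1+t))$, and then fit an objective to it. In the earlier construction the speed is a by-product of the objective and is far from uniform within an oscillation, which is why dwell times have to be estimated.

Second, we control cumulative gradients by \emph{cancellation}. The earlier proof makes each auxiliary gradient positive only rarely, so it needs many of them to keep one positive at all times. We use just two,
\[
    -1\pm4\sin\theta+2\cos2\theta,\qquad\text{where }\theta=5\log(1+t).
\]
The larger one is always at least $1$. Integration, however, divides each oscillating term by roughly its frequency, and so the constant $-1$ prevails in both cumulative gradients.

This calculation replaces the dwell-time bound, the induction, and the covering lemma of \citet[Lemmas~3.4, 4.3, and~A.3]{APPS26b}. Since it holds from time zero, we also need no correction term for the initial phase and no compactness argument.

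\paragraph{Entropic regularization} \citet[Section~6]{APPS26b} leave open the extension to steep regularizers, under which no coordinate can rest on the boundary. With an explicit trajectory, the entropic case requires only a small modification.

\begin{theorem}
\label{thm:entropy}
There is a function $\Psi\in C^\infty(\R^4)$ such that continuous-time $\ftrl$ with entropic regularization, run on $\Psi$ over the box $[-2,2]^4$, satisfies $\KKTgap(\vx(t))\geq2/5$ for every $t\geq0$.
\end{theorem}

This supplement is treated in Section~\ref{sec:entropy} and plays no part in the proof of Theorem~\ref{thm:main}.

\subsection{Further related work}

\paragraph{Nonconvergent gradient flows} Smooth gradient flows whose limit set is a whole curve are classical~\citep{Curry44,Palis82,Absil05}. So is the use of an exponentially flat factor to make the objective smooth along that curve. Choosing a path first and an objective afterwards is also an established technique; see \citet{Gruen24} for a spiral, and \citet{Bolte22} for counterexamples built by convex interpolation. Our planar objective is a variant of that of \citet[Section~3]{APPS26b}, who likewise use a term linear in $x_2$ to hold the flow on the curve.

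\paragraph{Dual averaging without convexity} \citet{Liu25} prove convergence rates for unconstrained smooth problems, and \citet{Liu22} bound the distance between consecutive iterates. Neither guarantee controls the KKT gap under constraints. In our example the velocity tends to zero while the gap does not.

\paragraph{Spurious stationarity} \citet{Chen24} and \citet{Ding25} study boundary points that are fixed by entropic and related dynamics but violate the KKT conditions. We also recall, without having been able to confirm the reference, a 2026 preprint of Ding and Toh in which entropic mirror descent has some non-KKT accumulation points. We claim no priority for that phenomenon. The content of Theorem~\ref{thm:entropy} is a lower bound on the gap at \emph{every} time.

\section{Preliminaries}
\label{sec:prelim}

We first recall the measure of stationarity and the dynamics.

\subsection{The KKT gap}

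The problem is to maximize a function $\Phi\in C^\infty(\R^d)$ over a nonempty convex compact set $\cX\subset\R^d$.

\begin{definition}[KKT gap]
For $\vx\in\cX$, let $\KKTgap(\vx)\defeq\max_{\vx'\in\cX}\langle\vx'-\vx,\nabla\Phi(\vx)\rangle$.
\end{definition}

To bound the gap from below, it is thus enough to exhibit one good deviation $\vx'$.

\subsection{Follow the regularized leader}

At time $t$, $\ftrl$ with Euclidean regularization plays the maximizer over $\cX$ of $\langle\vx,\vy(t)\rangle-\frac12\|\vx\|_2^2$, where $\vy(t)$ is the cumulative gradient. In terms of the Euclidean projection $\Pi_{\cX}$, this says
\begin{equation}
\label{eq:ftrl}
    \vx(t)=\Pi_{\cX}(\vy(t)),\qquad \vy(t)=\int_0^t\nabla\Phi(\vx(\tau))\,d\tau.
\end{equation}
Equivalently, $\dot{\vy}=\nabla\Phi(\Pi_{\cX}(\vy))$ and $\vy(0)=\bm0$. This vector field is globally Lipschitz, because $\Pi_{\cX}$ is nonexpansive and $\nabla\Phi$ is Lipschitz on $\cX$. Hence \eqref{eq:ftrl} has exactly one solution, and we may identify it by checking a candidate. When $\cX$ is a box, $\Pi_{\cX}$ clips each coordinate to its interval.

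\section{Gradient flow with a prescribed trajectory}
\label{sec:flow}

Our first step is to realize the planar motion $\vz(t)=(z_1(t),z_2(t))$ given by
\begin{equation}
\label{eq:z}
    z_1(t)\defeq\frac{\log(1+t)}{1+\log(1+t)},\qquad z_2(t)\defeq\sin\bigl(5\log(1+t)\bigr)
\end{equation}
as a gradient flow. It starts at the origin and stays in $[0,1)\times[-1,1]$.

We express its height and its velocity through its first coordinate. For $s<1$, write $u=s/(1-s)$ and set
\[
    g(s)\defeq\sin5u,\qquad a(s)\defeq(1-s)^2e^{-u},\qquad b(s)\defeq5e^{-u}\cos5u.
\]
For $s\geq1$, set all three functions to zero. At $s=z_1(t)$ we have $u=\log(1+t)$, so $\dot u=e^{-u}$ and $1-s=1/(1+u)$. Therefore
\begin{equation}
\label{eq:velocity}
    z_2=g(z_1),\qquad \dot z_1=a(z_1),\qquad \dot z_2=b(z_1).
\end{equation}
We now define
\[
    f(x_1,x_2)\defeq x_2\,b(x_1)+\int_0^{x_1}\bigl(a(s)-g(s)b'(s)\bigr)\,ds.
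\]

\begin{lemma}[Planar flow]
\label{lem:flow}
The function $f$ belongs to $C^\infty(\R^2)$, and $\nabla f(\vz(t))=\dot{\vz}(t)$ for all $t\geq0$.
\end{lemma}

\begin{proof}
Let $\cF$ be the set of functions that vanish for $s\geq1$ and equal $e^{-u}P(s,u,\sin5u,\cos5u)$ for $s<1$, where $P$ is a polynomial. Every $\varphi\in\cF$ has derivative $0$ at $s=1$, because $\varphi(s)/(1-s)=(1+u)\varphi(s)\to0$ as $s\uparrow1$. Since $du/ds=(1+u)^2$, it follows that $\varphi'\in\cF$. Hence $\cF\subset C^\infty(\R)$. The functions $a$, $b$, and $gb'$ lie in $\cF$, so $f$ is infinitely differentiable. Finally,
\[
    \nabla f(x_1,x_2)=\bigl(a(x_1)+(x_2-g(x_1))\,b'(x_1),\ b(x_1)\bigr),
\]
and by \eqref{eq:velocity} this equals $\dot{\vz}(t)$ at the point $\vz(t)$.
\end{proof}

\section{Main result: two auxiliary coordinates suffice}
\label{sec:main}

We next add two coordinates, whose gradients will be $q(x_2)$ and $q(-x_2)$ for the quadratic
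\[
    q(w)\defeq1+4w-4w^2.
\]
For every $w\in[-1,1]$, one of $q(w)$ and $q(-w)$ equals
\begin{equation}
\label{eq:large}
    q(|w|)=1+4|w|(1-|w|)\geq1.
\end{equation}

\paragraph{Cumulative gradients} Although one of the two gradients is always large, neither of their integrals ever exceeds $2$.

\begin{lemma}[Cancellation]
\label{lem:cancel}
For all $t\geq0$ and both signs, $Y_\pm(t)\defeq\int_0^tq(\pm z_2(\tau))\,d\tau\leq2$.
\end{lemma}

\begin{proof}
For every real $k$,
\[
    \left|\int_0^te^{ik\log(1+\tau)}\,d\tau\right|
    =\left|\frac{(1+t)^{1+ik}-1}{1+ik}\right|
    \leq\frac{t+2}{\sqrt{1+k^2}}.
\]
Now $q(\pm\sin\theta)=-1\pm4\sin\theta+2\cos2\theta$. We put $\theta=5\log(1+\tau)$ and integrate, using the bound above with $k=5$ and $k=10$. This gives
\begin{equation}
\label{eq:cancel}
    Y_\pm(t)\leq-t+\kappa\,(t+2),\qquad\text{where }\kappa\defeq\frac4{\sqrt{26}}+\frac2{\sqrt{101}}<\frac45+\frac2{10}=1.
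\end{equation}
In particular, $Y_\pm(t)\leq2$.
\end{proof}

\paragraph{The objective} An auxiliary coordinate constrained to $[2,3]$ will therefore never leave its lower endpoint. Accordingly, we take $\cX=[-1,1]^2\times[2,3]^2$ and
\[
    \Phi(x_1,x_2,x_3,x_4)\defeq f(x_1,x_2)+(x_3-2)\,q(x_2)+(x_4-2)\,q(-x_2).
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\vx(t)\defeq(z_1(t),z_2(t),2,2)$. The factors $x_3-2$ and $x_4-2$ vanish on this curve. So, by Lemma~\ref{lem:flow}, $\Phi$ is infinitely differentiable and
\[
    \nabla\Phi(\vx(t))=\bigl(\dot z_1(t),\ \dot z_2(t),\ q(z_2(t)),\ q(-z_2(t))\bigr).
\]
Since $\vz(0)=\bm0$, the cumulative gradient is $\vy(t)=(z_1(t),z_2(t),Y_+(t),Y_-(t))$. Its first two entries lie in $[-1,1]$, and its last two are at most $2$ by Lemma~\ref{lem:cancel}. Hence $\Pi_{\cX}(\vy(t))=\vx(t)$, and $\vx(t)$ is the solution of \eqref{eq:ftrl}.

At any time $t\geq0$, raising either $x_3$ or $x_4$ from $2$ to $3$ is a feasible deviation. By \eqref{eq:large},
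\[
    \KKTgap(\vx(t))\geq\max\{q(z_2(t)),\,q(-z_2(t))\}\geq1.\qedhere
\]
\end{proof}

\paragraph{Starting at the origin} The box used by \citet{APPS26b} contains the origin. Their theorem does not require this, but it can be arranged here too, with the same dimension and the same gap. We borrow their idea of a vanishing correction term; the short verification is in Appendix~\ref{app:proofs}.

\begin{corollary}
\label{cor:origin}
Theorem~\ref{thm:main} also holds for the box $[0,6]\times[-1,1]\times[0,1]^2$, on which $\vx(0)=\bm0$.
\end{corollary}

\section{Nonconvergence for entropic regularization}
\label{sec:entropy}

We now replace $\frac12\|\vx\|_2^2$ by the regularizer $\sum_{j=1}^4h(x_j)$ on $[-2,2]^4$, where
\[
    h(w)\defeq(2+w)\log(2+w)+(2-w)\log(2-w).
\]
Up to a factor of $4$ and an additive constant, $h(w)$ is the negative entropy of the distribution $(\frac{2+w}4,\frac{2-w}4)$. The dynamics are thus continuous-time multiplicative weights for four players with two actions each, started from the uniform strategies. With $\vy(t)$ the cumulative gradient as before, they read
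\begin{equation}
\label{eq:mwu}
    x_j(t)=\sigma(y_j(t)),\qquad\sigma(y)\defeq(h')^{-1}(y)=\frac{4e^y}{1+e^y}-2.
\end{equation}
The solution is again unique, since $\sigma$ is Lipschitz.

Theorem~\ref{thm:entropy} is proved in Appendix~\ref{app:proofs}, and the idea is as follows. We keep the planar motion \eqref{eq:z} and the cumulative gradients $Y_\pm$. The auxiliary coordinates $\sigma(Y_\pm(t))$ now move. But $\kappa<1$ in \eqref{eq:cancel}, so they approach the boundary exponentially fast in $t$. They are then smooth functions of $x_1$, even at $x_1=1$, and can take the place of the constant $2$ in the definition of $\Phi$.

\section{Conclusions}

We gave a four-dimensional counterexample to the convergence of $\ftrl$ in which both the trajectory and the cumulative gradients are explicit. The failure comes down to two trigonometric polynomials in $\log(1+t)$ whose maximum is at least $1$ and whose integrals are bounded above.

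Like the original proof, ours concerns a single trajectory in continuous time. It does not address whether the same behavior can occur for an open set of initializations, or in discrete time with a small fixed learning rate.

\appendix

\section{Omitted proofs}
\label{app:proofs}

Here we prove the two supplementary results. Neither is needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Corollary~\ref{cor:origin}]
Take the infinitely differentiable objective
\[
    f(x_1,x_2)+x_3\bigl(q(x_2)-5a(x_1)\bigr)+x_4\bigl(q(-x_2)-5a(x_1)\bigr).
\]
Along the curve $(z_1,z_2,0,0)$, Lemma~\ref{lem:flow} and \eqref{eq:velocity} show that the cumulative gradient is $(z_1,z_2,Y_+-5z_1,Y_--5z_1)$. Since $q\leq2$, Lemma~\ref{lem:cancel} gives $Y_\pm(t)\leq2\min\{t,1\}$. The function $z_1$ is increasing and concave, with $z_1(0)=0$, and $z_1(1)>2/5$ because $\log2>2/3$. Hence $5z_1(t)\geq2\min\{t,1\}$. The last two entries of the cumulative gradient are therefore nonpositive, and the curve solves \eqref{eq:ftrl}. Raising $x_1$ by $5$ and the appropriate auxiliary coordinate by $1$ is feasible, so the gap is at least $5a(z_1)+q(|z_2|)-5a(z_1)\geq1$.
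\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Write $x_+=x_3$ and $x_-=x_4$. Choose $\rho\in C^\infty(\R)$ that agrees with $h''$ on $[-1,1]$, and set
\[
    A(s)\defeq\rho(s)\,a(s),\qquad B(s)\defeq\rho(g(s))\,b(s).
\]
The formulas for $z_2$ and $Y_\pm$ define smooth functions of all $t>-1$. We may thus set $w_\pm(s)\defeq\sigma(Y_\pm(e^u-1))$ for $s<1$, where $u=s/(1-s)$, and $w_\pm(s)\defeq-2$ for $s\geq1$. The objective is
\[
\begin{aligned}
    \Psi(\vx)\defeq{}&x_2B(x_1)+\sum_\pm\bigl(x_\pm-w_\pm(x_1)\bigr)\,q(\pm x_2)\\
    &+\int_0^{x_1}\Bigl(A(s)-g(s)B'(s)+\sum_\pm w_\pm'(s)\,q(\pm g(s))\Bigr)\,ds.
\end{aligned}
\]

We first check smoothness. Call a smooth function on $(-\infty,1)$ \emph{flat} if, as $s\uparrow1$, it and each of its derivatives are $O(u^{-k})$ for every $k$. As in Lemma~\ref{lem:flow}, a flat function extended by zero lies in $C^\infty(\R)$. The functions $a$ and $b$ are flat. The functions $g$, $\rho$, $\rho\circ g$, and $q(\pm g)$, and each of their derivatives, grow at most polynomially in $u$, so multiplying by them preserves flatness. It therefore suffices to show that $w_\pm+2$ is flat.

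The logistic function $p=(\sigma+2)/4$ satisfies $p'=p(1-p)$, so $\sigma+2$ and each of its derivatives are $O(e^y)$. The inner function $Y_\pm(e^u-1)$ has $s$-derivative $e^u(1+u)^2q(\pm g(s))$, so each of its derivatives of positive order is $O(e^{2u})$. By the chain rule and \eqref{eq:cancel}, for every $m\geq0$ the $m$th derivative of $w_\pm+2$ is
\[
    O\bigl(\exp(2mu-(1-\kappa)e^u)\bigr).
\]
Since $\kappa<1$, the function $w_\pm+2$ is flat, and $\Psi\in C^\infty(\R^4)$.

Now let $\vx(t)\defeq\bigl(z_1(t),z_2(t),\sigma(Y_+(t)),\sigma(Y_-(t))\bigr)$. On this curve $x_2=g(x_1)$ and $x_\pm=w_\pm(x_1)$, so by \eqref{eq:velocity},
\[
\begin{aligned}
    \nabla\Psi(\vx(t))&=\bigl(A(z_1),\ B(z_1),\ q(z_2),\ q(-z_2)\bigr)\\
    &=\bigl(h''(z_1)\dot z_1,\ h''(z_2)\dot z_2,\ q(z_2),\ q(-z_2)\bigr).
\end{aligned}
\]
Since $h'(0)=0$, the cumulative gradient is $(h'(z_1),h'(z_2),Y_+,Y_-)$. Applying $\sigma$ to each entry returns $\vx(t)$, so this curve solves \eqref{eq:mwu}. Finally, both auxiliary coordinates are at most $\sigma(2)$ by Lemma~\ref{lem:cancel}. Raising the appropriate one to $2$ and using \eqref{eq:large}, we get
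\[
    \KKTgap(\vx(t))\geq2-\sigma(2)=\frac4{1+e^2}>\frac25.\qedhere
\]
\end{proof}

\end{document}
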